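\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb R}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Coro}[Th]{Corollary}

\begin{document}

\title{On the irregularity of the Euler solution map:\\ a short proof by time scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Inci's theorem that the time $T$ map of the incompressible Euler equation on $H^s(\R^n)$, $s>n/2+1$, is not uniformly continuous on any non-empty open set and has no point of differentiability. It rests on local well-posedness, the symmetries of the equation and one $L^2$ estimate.
\end{abstract}

\section{Introduction}\label{section_introduction}

The velocity $u$ and the pressure $p$ of an ideal incompressible fluid filling $\R^n$, $n\geq 2$, are governed by the Euler equation
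\begin{equation}\label{E}
 \partial_t u+(u\cdot\nabla)u=-\nabla p,\qquad \operatorname{div}u=0,\qquad u(0)=u_0 .
\end{equation}
We fix $s>n/2+1$ and $T>0$ for the whole paper. With the unitary Fourier transform we put
\[
 \|f\|_s^2=\int_{\R^n}(1+|\xi|^2)^s|\hat f(\xi)|^2\,d\xi ,
\]
and likewise for other exponents, so that $\|\cdot\|_0$ is the $L^2$ norm. We write $H^s_\sigma$ for the space of divergence-free fields in $H^s(\R^n;\R^n)$, and $B_r(u_0)$ for the open ball in $H^s_\sigma$ of radius $r$ about $u_0$. The Leray projection $P$ is the $L^2$-orthogonal projection onto divergence-free fields. It is a Fourier multiplier and has norm one on each Sobolev space. Let
\[
 Q(u)=P\big[(u\cdot\nabla)u\big].
\]
Since $s-1>n/2$, the space $H^{s-1}$ is an algebra and imbeds into the continuous functions vanishing at infinity. The algebra property provides $A=A(n,s)>0$ with
\begin{equation}\label{algebra}
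 \|Q(a)-Q(b)\|_{s-1}\leq A\big(\|a\|_s+\|b\|_s\big)\|a-b\|_s,\qquad a,b\in H^s_\sigma .
\end{equation}

By a solution of \eqref{E} on $[0,T]$ we mean a curve $u\in C^0([0,T];H^s_\sigma)$ with
\begin{equation}\label{RE}
 u(t)=u_0-\int_0^t Q\big(u(t')\big)\,dt',\qquad 0\leq t\leq T .
\end{equation}
This is \eqref{E} with the pressure eliminated; one recovers it from $\nabla p=Q(u)-(u\cdot\nabla)u$. By \eqref{algebra} a solution is of class $C^1$ in time with values in $H^{s-1}$. The only result on the Euler equation that we quote is the classical local theory.

\begin{Th}[Kato \cite{kato}, Kato, Ponce \cite{kato_ponce}]\label{th_kato}
Each $u_0\in H^s_\sigma$ has at most one solution on $[0,T]$. There is $c_0=c_0(n,s)>0$ such that, if $T\|u_0\|_s\leq c_0$, this solution exists and satisfies $\|u(t)\|_s\leq 2\|u_0\|_s$ for $0\leq t\leq T$.
\end{Th}

The bound is the integrated form of the usual energy inequality $\frac{d}{dt}\|u\|_s\leq C\|u\|_s^2$; see also Bahouri, Chemin, Danchin \cite[Chapter 7]{bcd}. Let $U_T\subseteq H^s_\sigma$ be the largest open set of initial values whose solutions exist on $[0,T]$. It contains $B_r(0)$ whenever $rT\leq c_0$. The solution map is
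\[
 E_T:U_T\to H^s_\sigma,\qquad u_0\mapsto u(T).
\]
It is known to be continuous. We give a new proof of the following results of Inci \cite{inci}, for all $n\geq2$, all real $s>n/2+1$ and all $T>0$.

\begin{Th}\label{th_nonuniform}
There is no non-empty open subset of $U_T$ on which $E_T$ is uniformly continuous.
\end{Th}

\begin{Coro}
There is no non-empty open subset of $U_T$ on which $E_T$ is Lipschitz or H\"older continuous.
\end{Coro}

\begin{Th}\label{th_nondifferentiable}
There is no point of $U_T$ at which $E_T$ is Fr\'echet differentiable.
\end{Th}

The idea is that multiplying the initial value by a constant amounts to changing the time. Uniform continuity of $E_T$ on a ball about $0$ would therefore make the solutions from that ball equicontinuous in time, with values in $H^s$. This is impossible because $Q$ loses a derivative, much as a linear semigroup with unbounded generator cannot be norm continuous. A translation to spatial infinity then carries the conclusion from $0$ to every other point.

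\emph{Related work}:
The problem goes back to Ebin, Marsden \cite{ebin_marsden}. Himonas, Misio{\l}ek \cite{himonas} disproved uniform continuity on bounded sets, using approximate solutions in which a low frequency carries a high frequency. Li, Yu, Zhu \cite{li_yu_zhu} treated Besov spaces by a short time expansion that isolates the same interaction in $Q(u_0)$. The proof of Theorems \ref{th_nonuniform} and \ref{th_nondifferentiable} in Inci \cite{inci} uses the analyticity of the Lagrangian exponential map, a lower bound for its differential, and the transport of vorticity. This method was adapted to the two-dimensional torus in Inci, Li \cite{inci_li}, and to the generalized SQG equations in Misio{\l}ek, Vu, Yoneda \cite{mvy}. Bourgain, Li \cite{bourgain_li} proved nowhere uniform continuity by means of a localized Galilean boost, and their results on non-uniform dependence reach down to $s=0$.

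Several of our ingredients come from earlier work. Placing the perturbation far from $u_0$ is an idea of \cite{inci} and \cite{bourgain_li}. Our test fields, a locally constant field plus a high frequency, are of the kind used in \cite{himonas,bourgain_li}. The deduction of Theorem \ref{th_nondifferentiable} from a lower bound proportional to the radius is that of \cite{inci}. Using homogeneity to turn dependence on the data into regularity in time is a device of B\'enilan, Crandall \cite{benilan_crandall}, who obtained smoothing effects from it.

What we have not found in the literature is the use of that device, together with time reversal, as an obstruction to uniform continuity. It removes the need to describe how a high frequency evolves. Thus we use no flow map, no vorticity, no approximation of oscillating solutions and no norm above $H^s$.

\section{Translations}\label{section_translations}

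For $y\in\R^n$ let $f^y(x)=f(x-y)$. Translations preserve Sobolev norms and map solutions to solutions. The next lemma says that two solutions which are far apart do not interact.

\begin{Lemma}\label{lemma_translation}
Let $u_0,h\in U_T$, and suppose that $u_0+h^y\in U_T$ for all $y\in\R^n$. Then
\[
 \lim_{|y|\to\infty}\big\|E_T(u_0+h^y)-E_T(u_0)-E_T(h)^y\big\|_0=0 .
\]
\end{Lemma}

\begin{proof}
Let $u$, $v$, $\tilde u$ be the solutions starting from $u_0$, $h$, $u_0+h^y$. Put $m=u+v^y$ and $g=\tilde u-m$. Then $g(0)=0$ and
\[
 \partial_t g=-P\big[(\tilde u\cdot\nabla)g+(g\cdot\nabla)m+f\big],\qquad f=(u\cdot\nabla)v^y+(v^y\cdot\nabla)u .
\]
Take the $L^2$ product with $g$. The projection drops out because $Pg=g$, and the first term contributes nothing because $\operatorname{div}\tilde u=0$. Hence
\[
 \frac{d}{dt}\|g\|_0^2\leq(2K+1)\|g\|_0^2+\|f\|_0^2,
\]
where $K=\max_{0\leq t\leq T}\big(\|\nabla u(t)\|_{L^\infty}+\|\nabla v(t)\|_{L^\infty}\big)$ does not depend on $y$. By Gronwall's inequality, $\|g(T)\|_0^2$ is at most $e^{(2K+1)T}$ times
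\[
 \int_0^T\|f\|_0^2\,dt\leq 2\int_0^T\!\!\int_{\R^n}\Big(|u(t,x+y)|^2|\nabla v(t,x)|^2+|v(t,x-y)|^2|\nabla u(t,x)|^2\Big)\,dx\,dt .
\]
The fields $u,v$ are bounded and vanish at spatial infinity for each $t$, while $\nabla u,\nabla v\in L^2([0,T]\times\R^n)$. So the right-hand side tends to $0$ as $|y|\to\infty$, by dominated convergence.
\end{proof}

\section{Time scaling}\label{section_scaling}

Let $u$ be a solution on $[0,T]$. Since $Q$ is quadratic, $t\mapsto -u(T-t)$ is again a solution on $[0,T]$, and so is $t\mapsto\lambda u(\lambda t)$ for $0\leq\lambda\leq1$. By uniqueness,
\begin{equation}\label{scaling}
 E_T\big(\lambda u(0)\big)=\lambda u(\lambda T)\qquad\mbox{if } 0\leq\lambda\leq 1 \mbox{ and } \lambda u(0)\in U_T .
\end{equation}
For $N\geq1$ let $\Pi_N$ be the Fourier projection onto the frequencies $|\xi|\geq N$. It satisfies
\begin{equation}\label{high}
 \|\Pi_Nf\|_{s-1}\leq\|f\|_{s-1},\qquad \|\Pi_Nf\|_{s-1}\leq N^{-1}\|f\|_s .
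\end{equation}
The following lemma converts an assumption on $E_T$ into a statement about $Q$ alone.

\begin{Lemma}\label{lemma_scaling}
Let $r,\varepsilon,\delta>0$ with $rT\leq c_0$, and assume that
\begin{equation}\label{assumption}
 \|E_T(a)-E_T(b)\|_s\leq\varepsilon\quad\mbox{for all } a,b\in B_r(0)\mbox{ with }\|a-b\|_s\leq\delta .
\end{equation}
Put $\tau=T\min(1,\delta/r,\varepsilon/r)$. Then for all $z\in B_{r/2}(0)$ and $N\geq1$
\[
 \|\Pi_NQ(z)\|_{s-1}\leq\frac{2\varepsilon}{\tau N}+3Ar\varepsilon .
\]
\end{Lemma}

\begin{proof}
Apply Theorem \ref{th_kato} to the initial value $-z$ and reverse time. This gives a solution $u$ on $[0,T]$ with $u(T)=z$ and $\|u(t)\|_s<r$ for all $t$.

Let $T-\tau\leq t\leq T$ and $\lambda=t/T$, so that $(1-\lambda)r\leq\min(\delta,\varepsilon)$. By \eqref{scaling},
\[
 u(t)-z=(1-\lambda)u(t)+\Big(E_T\big(\lambda u(0)\big)-E_T\big(u(0)\big)\Big).
\]
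The first term has $H^s$ norm at most $\varepsilon$. So does the second, by \eqref{assumption}, since $\lambda u(0)$ and $u(0)$ lie in $B_r(0)$ at distance at most $\delta$. Together with \eqref{algebra} this gives
\begin{equation}\label{equicontinuity}
 \|u(t)-z\|_s\leq2\varepsilon,\qquad \big\|Q(z)-Q\big(u(t)\big)\big\|_{s-1}\leq 3Ar\varepsilon
\end{equation}
for $T-\tau\leq t\leq T$. On the other hand, \eqref{RE} yields
\[
 Q(z)=\frac{u(T-\tau)-z}{\tau}+\frac1\tau\int_{T-\tau}^T\Big(Q(z)-Q\big(u(t)\big)\Big)\,dt .
\]
By \eqref{equicontinuity} the first term on the right has $H^s$ norm at most $2\varepsilon/\tau$, and the second has $H^{s-1}$ norm at most $3Ar\varepsilon$. Now apply $\Pi_N$ and use \eqref{high}.
\end{proof}

\section{Proof of Theorem \ref{th_nonuniform} and Theorem \ref{th_nondifferentiable}}\label{section_proofs}

Both theorems come from one quantitative statement, whose constant depends neither on $u_0$ nor on $T$.

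\begin{Prop}\label{prop_main}
There is $c=c(n,s)>0$ with the following property. If $B_r(u_0)\subseteq U_T$ and $0<rT\leq c_0$, then for every $\delta>0$ there are $a,b\in B_r(u_0)$ with
\[
 \|a-b\|_s\leq\delta\qquad\mbox{and}\qquad\|E_T(a)-E_T(b)\|_s>cr .
\]
\end{Prop}

\begin{proof}[Proof of Theorem \ref{th_nonuniform}]
Every non-empty open subset of $U_T$ contains a ball as in Proposition \ref{prop_main}, and $E_T$ is not uniformly continuous on that ball.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_main}]
Fix two smooth, compactly supported, divergence-free fields $v,w$ with $\|v\|_s,\|w\|_s<1/4$, such that
\begin{itemize}
\item[(i)] $v=(\kappa,0,\ldots,0)$ on the unit ball of $\R^n$, for some $\kappa>0$;
\item[(ii)] $w\neq0$, and $w$ is supported in the unit ball.
\end{itemize}
Small multiples of fields $(\partial_2\psi,-\partial_1\psi,0,\ldots,0)$ with $\psi\in C_c^\infty(\R^n)$ will do; for $v$ take $\psi=x_2$ on the unit ball. Define
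\[
 \mu=\Big(\int_{|\eta|\geq1}\eta_1^2\,|\hat w(\eta)|^2\,d\eta\Big)^{1/2},\qquad c=\frac{\kappa\mu}{4A}.
\]
As $\hat w$ is real analytic and not identically zero, $\mu>0$.

\medskip
\emph{The case $u_0=0$.} For $N\geq1$ let $w_N(x)=N^{n/2-s}w(Nx)$. The substitution $\xi=N\eta$ gives
\begin{align*}
 \|w_N\|_s^2&=\int_{\R^n}(N^{-2}+|\eta|^2)^s\,|\hat w(\eta)|^2\,d\eta\leq\|w\|_s^2,\\
 \|\Pi_N\partial_1w_N\|_{s-1}^2&=\int_{|\eta|\geq1}(N^{-2}+|\eta|^2)^{s-1}\,\eta_1^2\,|\hat w(\eta)|^2\,d\eta\geq\mu^2 .
\end{align*}
In particular $z_\pm=r(v\pm w_N)$ belong to $B_{r/2}(0)$. The field $v$ is constant near the support of $w_N$, and $\partial_1w_N$ is divergence-free. Therefore
\[
 Q(z_+)-Q(z_-)=2r^2P\big[(v\cdot\nabla)w_N+(w_N\cdot\nabla)v\big]=2\kappa r^2\,\partial_1w_N .
\]
If the claim failed for some $\delta>0$, then \eqref{assumption} would hold with $\varepsilon=cr$. Lemma \ref{lemma_scaling}, applied to $z_+$ and $z_-$, would give
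\[
 2\kappa\mu r^2\leq\big\|\Pi_N\big(Q(z_+)-Q(z_-)\big)\big\|_{s-1}\leq\frac{4cr}{\tau N}+6Acr^2=\frac{4cr}{\tau N}+\frac32\kappa\mu r^2 ,
\]
with $\tau>0$ independent of $N$. This is false for large $N$.

\medskip
\emph{The general case.} Given $\delta$, take $a,b\in B_r(0)$ as in the first case. For every $y\in\R^n$ the fields $u_0+a^y$ and $u_0+b^y$ lie in $B_r(u_0)$ at distance at most $\delta$. By Lemma \ref{lemma_translation}, applied with $h=a$ and $h=b$,
\[
 \big(E_T(u_0+a^y)-E_T(u_0+b^y)\big)^{-y}\longrightarrow E_T(a)-E_T(b)\quad\mbox{in }L^2\mbox{ as }|y|\to\infty .
\]
The $H^s$ norm is lower semicontinuous under $L^2$ convergence, by Fatou's lemma on the Fourier side. It is also translation invariant, so
\[
 \liminf_{|y|\to\infty}\big\|E_T(u_0+a^y)-E_T(u_0+b^y)\big\|_s\geq\|E_T(a)-E_T(b)\|_s>cr .
\]
Thus $u_0+a^y$, $u_0+b^y$ is the required pair once $|y|$ is large.
\end{proof}

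It remains to rule out points of differentiability.

\begin{proof}[Proof of Theorem \ref{th_nondifferentiable}]
Suppose that $E_T$ has a Fr\'echet derivative $L$ at $u_0\in U_T$. Choose $r>0$ so small that $B_r(u_0)\subseteq U_T$, $rT\leq c_0$ and
\[
 \|E_T(a)-E_T(u_0)-L(a-u_0)\|_s\leq\frac c3\,\|a-u_0\|_s\qquad\mbox{for all }a\in B_r(u_0).
\]
Then any $a,b\in B_r(u_0)$ with $\|a-b\|_s\leq\delta$ satisfy
\[
 \|E_T(a)-E_T(b)\|_s\leq\|L\|\,\delta+\frac23\,cr .
\]
For small $\delta$ the right-hand side is less than $cr$, contrary to Proposition \ref{prop_main}.
\end{proof}

\end{document}
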